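\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Gout}[1]{G_{#1\text{-out}}}

\begin{document}
\title{A short proof that 3-out is Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the random graph $\Gout{3}$, each of $n$ vertices is joined to three
vertices of its own random choosing. Bohman and Frieze proved that this graph
has a Hamilton cycle with probability $1-o(1)$. We give a short,
self-contained proof of their theorem in which every estimate is checked by hand.
\end{abstract}

\section{Introduction}

The Erd\H{o}s--R\'enyi random graph needs about $\frac12 n\log n$ edges to be
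Hamiltonian with high probability (\whp), and the obstacle is the presence of
vertices of degree less than 2 (Koml\'os and Szemer\'edi \cite{KS}). When a
model guarantees minimum degree 3, a linear number of edges can be enough. This
happens for random regular graphs, by the theorem of Robinson and Wormald
\cite{RW}.

A more direct way to guarantee the minimum degree is to let every vertex of
$[n]$ select $m$ random neighbors, independently of the other vertices. The
resulting graph is $\Gout{m}$. It was shown to be Hamiltonian \whp\ for $m=23$
by Fenner and Frieze \cite{FF}, for $m=10$ by Frieze \cite{F}, for $m=5$ by
Frieze and {\L}uczak \cite{FL}, and for $m=4$ by Cooper and Frieze \cite{CF}.
The statement is false for $m=2$, and Bohman and Frieze \cite{BF} closed the
gap. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Bohman and Frieze]\label{th1}
With high probability $\Gout{3}$ contains a Hamilton cycle.
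\end{theorem}

We keep the plan of \cite{BF}: withhold $o(n)$ arcs while preserving minimum
degree 3, cover what is left by few paths, and use P\'osa's rotations \cite{Po}
and the withheld arcs to turn these paths into a Hamilton cycle. Each of the
three technical parts of \cite{BF} is replaced.

The main change is in how the withheld arcs are used. A single arc can close a
path only if its tail is an endpoint. For this reason \cite{BF} proves that the
set of tails stays approximately uniform, given the undirected graph and the
history of the procedure. We use two arcs whose tails are consecutive
\emph{anywhere} on the path, and whose random heads hit the two endpoints. We
then need to know nothing about where the endpoints lie, and the whole
conditioning argument disappears. (Pairs of edges were used to close paths by
Montgomery \cite{Mo}, in work on resilience.)

Second, we get the paths by rounding a fractional 2-factor. This takes the place
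of the Tutte--Berge formula, a numerical bound on the independence number, and a
three-case calculation that ends in a computer check. Third, we show that
rotations give many endpoints by a first moment bound with no classification of
the endpoints into types. Here we use an observation of Frieze and Pittel
\cite[proof of Lemma~2.1]{FP}: for a P\'osa endpoint set $S$, at most $|S|$
outside vertices have exactly one neighbor in $S$. We measure progress by the
Hamilton completion number (see, e.g., Alon and Krivelevich \cite{AK}), so
neither extensions nor connectivity are needed.

Section~\ref{sec:proof} deduces Theorem~\ref{th1} from four lemmas, which are
proved in Sections~\ref{sec:cover}--\ref{sec:forks}. The only outside results
we use are the separating hyperplane theorem and standard tail bounds.

\section{Proof of Theorem~\ref{th1}}\label{sec:proof}

Let $V=[n]$, with $n$ large. Let $D$ be the digraph in which each vertex is the
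tail of a first, a second and a third arc, the $3n$ heads being independent and
uniform in $V$. Let $G=\Gout{3}$ be the underlying multigraph, whose edges we
identify with the arcs of $D$. This is the model of \cite{BF}. Forbidding loops,
repeated choices or multiple edges amounts to conditioning on an event of
probability bounded away from 0, so Theorem~\ref{th1} follows for those versions
too. Edges are counted with multiplicity and a loop adds 2 to the degree, but no
vertex counts as its own neighbor. Logarithms are natural.

Set
\[ \eps=(\log n)^{-1/4}. \]
Put each vertex into a set $K$ with probability $\eps$, independently of the
other vertices and of $D$. Call the third arcs of the vertices in $K$
\textbf{marked}. Let $K'$ consist of those vertices of $K$ that are the head of
some unmarked arc, and call the third arcs of the vertices in $K'$
\textbf{hidden}. Let $H$ be $G$ with the hidden arcs removed. By construction
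$H$ has minimum degree at least 3. Since $K'$ is determined by $K$ and the
unmarked arcs,
\begin{equation}\label{eq:fresh}
\begin{gathered}
\text{given $K$ and the arcs of $H$, the heads of the hidden arcs}\\
\text{are independent and uniform in $V$.}
\end{gathered}
\end{equation}

For a multigraph $\Gamma$ on $V$, let $f(\Gamma)$ be the least number of edges
whose addition makes $\Gamma$ Hamiltonian.

\begin{lemma}\label{lem:cover}
With high probability $f(H)\le 5n/\log n$.
\end{lemma}

Two definitions describe when we can lower $f$. For $S\subseteq V$ let $N(S)$
be the set of vertices outside $S$ that have a neighbor in $S$. Such a vertex is
a \textbf{private neighbor} of $S$ if it has only one neighbor in $S$. A
\textbf{trap} in $\Gamma$ is a nonempty set $S$ such that
\[ |N(S)|<2|S| \qquad\text{and}\qquad
   \text{$S$ has at most $|S|$ private neighbors.} \]
A \textbf{fork} in $\Gamma$ is a triple $(v,w,w')$ of distinct vertices such
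that $v$, the \textbf{center}, has at most one neighbor outside $\{w,w'\}$.

\begin{lemma}\label{lem:boost}
Let $c>0$, let $\Gamma$ be a non-Hamiltonian multigraph on $V$ with no trap of
size at most $cn$, and let $(v,w,w')$ be a fork in $\Gamma$. If each of $v,w,w'$
is joined to an independent uniformly random vertex, then $f$ decreases with
probability at least $c^2/4$.
\end{lemma}

\begin{lemma}\label{lem:traps}
There is a constant $c>0$ such that \whp\ no $\Gamma$ with
$H\subseteq\Gamma\subseteq G$ has a trap of size at most $cn$.
\end{lemma}

\begin{lemma}\label{lem:forks}
With high probability $H$ has $M=\lceil e^{-9}\eps^3n\rceil$ vertex-disjoint
forks with all their vertices in $K'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th1}]
Reveal $K$ and the arcs of $H$. We may assume that the conclusions of
Lemmas~\ref{lem:cover} and~\ref{lem:forks} hold. Using only the revealed
information, choose $M$ forks as in Lemma~\ref{lem:forks}. Note that
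$f(H)=o(M)$.

Start with $\Gamma=H$ and go through the chosen forks in order. Skip a fork if
its center is the head of an arc already added to $\Gamma$. Otherwise it is
still a fork in $\Gamma$, and we \emph{test} it by revealing its three hidden
arcs. The test succeeds if adding these arcs would lower $f(\Gamma)$, and only
then do we add them. Stop as soon as $\Gamma$ is Hamiltonian or has a trap of
size at most $cn$, where $c$ comes from Lemma~\ref{lem:traps}.

By \eqref{eq:fresh} and Lemma~\ref{lem:boost}, each test succeeds with
probability at least $c^2/4$, whatever has happened before. At most $f(H)$ tests
succeed, so at most $3f(H)\le M/2$ forks are skipped. The probability that we
run out of forks without stopping is therefore at most
\[ \Pr\big(\mathrm{Bin}(\lceil M/2\rceil,c^2/4)\le 5n/\log n\big)=o(1). \]
By Lemma~\ref{lem:traps}, the probability that we stop because of a trap is also
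$o(1)$. So \whp\ we stop at a Hamiltonian spanning subgraph of $G$.
\end{proof}

\section{A cover by few paths}\label{sec:cover}

In this section we prove Lemma~\ref{lem:cover}. For disjoint $S,U\subseteq V$
write
\[ W_\Gamma(S,U)=\sum_{v\in S}d_{\Gamma-U}(v). \]
Loops and pairs of parallel edges count as cycles here. Set $\gamma=10^{-5}$.

\begin{lemma}\label{lem:typical}
With high probability $G$ has the following properties.
\begin{itemize}
\item[(a)] Every family of vertex-disjoint cycles has at most $3n/\log n$
members.
\item[(b)] Every nonempty set $X$ of at most $\gamma n$ vertices spans fewer
than $\frac43|X|$ edges.
\item[(c)] If $S,U$ are disjoint, $|S|\ge|U|$ and $|S|+|U|\ge\gamma n$, then
\[ W_G(S,U)\ge 2(|S|-|U|)+4\eps n. \]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The expected number of cycles of length $\ell$ is at most
$n^\ell(6/n)^\ell=6^\ell$. The sum over $\ell\le\frac12\log n$ is $O(n^{0.9})$,
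so \whp\ there are at most $n/\log n$ such cycles. A disjoint family has at most
$2n/\log n$ longer ones.

(b) An edge spanned by $X$ is one of the $3|X|$ arcs with tail in $X$. So the
probability of failure is at most
\[ \sum_{1\le k\le\gamma n}\binom nk 2^{3k}\bfrac kn^{4k/3}
   \le\sum_{1\le k\le\gamma n}\left(8e\,(k/n)^{1/3}\right)^k=o(1), \]
as $8e\gamma^{1/3}<1/2$.

(c) Write $|S\cup U|=pn$, $|S|=\sigma pn$ and $r=1-p$, so that $p\ge\gamma$ and
$\frac12\le\sigma\le1$. Let $R=V\setminus(S\cup U)$ and $W=W_G(S,U)$. An arc
with tail in $S$ contributes $0$, $1$ or $2$ to $W$ according as its head is in
$U$, $R$ or $S$. An arc from $R$ to $S$ contributes 1, and no other arc
contributes. Hence for $t=p/4$ we have
\[ \E\,t^{W}=(pq_1)^{3\sigma pn}(1-q_2)^{3rn}, \]
where
\[ q_1=1-\sigma+\frac r4+\frac{\sigma p^2}{16},\qquad
   q_2=\frac{\sigma p(3+r)}4 . \]
By Markov's inequality, $(S,U)$ violates (c) with probability at most
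$t^{-(4\sigma-2)pn-4\eps n}\,\E\,t^W$, and $t^{-4\eps n}=e^{o(n)}$. The number
of pairs with the given sizes is at most
$\binom n{pn}2^{pn}\le(p^{-p}r^{-r}2^p)^n$. So the expected number of violating
pairs with these sizes is at most $e^{\varphi pn+o(n)}$, where (with
$0\log0=0$)
\[ \varphi=(5\sigma-3)\log2+(1-\sigma)\log p-\frac rp\log r
   +3\sigma\log(2q_1)+\frac{3r}p\log(1-q_2). \]
There are $O(n^2)$ choices of sizes, so (c) follows from the next claim.
\end{proof}

\begin{claim}
If $0<p\le1$ and $\frac12\le\sigma\le1$ then $\varphi\le-0.02$.
\end{claim}

\begin{proof}
We have $\log p\le-r$. Also $-\frac rp\log r\le\sqrt r$, which for $r=e^{-2u}$
is the inequality $u\le\sinh u$. From $\log x\le x-1$ and $p^2=1-r-rp$ we get
\[ 3\sigma\log(2q_1)\le 3\sigma-\frac{45\sigma^2}8
   +r\left(\frac{3\sigma}2-\frac{3\sigma^2}8-\frac{3\sigma^2p}8\right). \]
From $\log(1-x)\le-x-x^2/2$ and $q_2\ge3\sigma p/4$ we get
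\[ \frac{3r}p\log(1-q_2)\le
   -r\left(\frac{9\sigma}4+\frac{3\sigma r}4+\frac{27\sigma^2p}{32}\right). \]
Adding these bounds gives $\varphi\le A+\sqrt r-Br$, where
\begin{align*}
A&=(3+5\log2)\sigma-\frac{45\sigma^2}8-3\log2
   \le\frac2{45}(3+5\log2)^2-3\log2<-0.22,\\
B&=\left(1-\frac\sigma4+\frac{3\sigma^2}8\right)+\frac{3\sigma}4\,r
   +\frac{39\sigma^2}{32}\,p\ \ge\ \frac{31}{32}+\frac{39}{128}(r+p)>\frac54 .
\end{align*}
Finally, $\sqrt r-\frac54r\le\frac15$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Assume (a)--(c), and that $|K|\le2\eps n$, which also holds \whp. We first show
that
\begin{equation}\label{eq:hall}
W_H(S,U)\ge2(|S|-|U|)\qquad\text{for all disjoint }S,U\subseteq V.
\end{equation}
Suppose that $(S,U)$ is a counterexample with $S$ minimal. Then $|S|>|U|$, and
$d_{H-U}(v)\le1$ for all $v\in S$. As $H$ has minimum degree at least 3, the
number $e(S,U)$ of edges of $H$ between $S$ and $U$ satisfies
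\[ e(S,U)\ge2|S| \qquad\text{and}\qquad
   e(S,U)\ge3|S|-W_H(S,U)>|S|+2|U|. \]
The first inequality plus twice the second gives $3e(S,U)>4(|S|+|U|)$. So
$|S|+|U|>\gamma n$ by (b). But $W_G(S,U)\le W_H(S,U)+2|K|$, which contradicts
(c). This proves \eqref{eq:hall}.

What remains is a standard polyhedral argument (see Schrijver \cite{Sch}), which
we give in full. For an edge $e=uv$ let
$\chi_e=\mathbf 1_u+\mathbf 1_v\in\mathbb R^V$. A \textbf{fractional 2-factor}
of $H$ is a vector $x\in[0,1]^{E(H)}$ with $\sum_ex_e\chi_e=(2,\dots,2)$. If
there is none, then a hyperplane separates $(2,\dots,2)$ from the compact convex
set $\{\sum_ex_e\chi_e: x\in[0,1]^{E(H)}\}$. That is, some $h\in\mathbb R^V$
satisfies
\begin{equation}\label{eq:dual}
\sum_{uv\in E(H)}\max\{h_u+h_v,0\}<2\sum_{v\in V}h_v .
\end{equation}
For $\tau>0$ let $h^\tau=\mathbf 1_{\{h>\tau\}}-\mathbf 1_{\{h<-\tau\}}$, so
that $h=\int_0^\infty h^\tau\,d\tau$. If $h_u+h_v\ge0$ then
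$h^\tau_u+h^\tau_v\ge0$ for every $\tau$, and likewise with both inequalities
reversed. So each side of \eqref{eq:dual} is the integral of the same expression
for $h^\tau$, and \eqref{eq:dual} holds for some
$h^\tau=\mathbf 1_S-\mathbf 1_U$. For this vector it reads
$W_H(S,U)<2(|S|-|U|)$, contrary to \eqref{eq:hall}.

Now let $x$ be an extreme point of the polytope of fractional 2-factors, and let
$F$ be the multigraph formed by the edges with $0<x_e<1$. By extremality the
vectors $\chi_e$, $e\in F$, are linearly independent, so $F$ has no more edges
than vertices. The weights at each vertex add up to an integer, so $F$ has no
vertex of degree 1. Thus $F$ is a union of disjoint cycles, and at each of its
vertices the fractional weights add up to 1.

Take the edges of weight 1 together with a maximum matching of each cycle of
$F$. In the resulting spanning subgraph every vertex has degree 2, except for at
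most one vertex on each cycle of $F$, which has degree 1. By (a), its components
are at most $3n/\log n$ cycles and at most $1.5n/\log n$ paths. Deleting one
edge from each cycle partitions $V$ into at most $5n/\log n$ paths. One new edge
per path links them into a Hamilton cycle.
\end{proof}

\section{Closing a path: Proof of Lemma~\ref{lem:boost}}\label{sec:boost}

Let $k=f(\Gamma)\ge1$. We can add $k-1$ new edges, which we call \textbf{gaps},
to $\Gamma$ so that the resulting multigraph $\Gamma^+$ has a Hamilton path.
Every Hamilton path of $\Gamma^+$ uses all the gaps, since otherwise joining its
ends would show that $f(\Gamma)<k$. Call $\{a,b\}$ an \textbf{end pair} if some
Hamilton path of $\Gamma^+$ has ends $a$ and $b$. Neighbors always refer to
$\Gamma$.

\medskip\noindent
\textbf{Step 1: There are at least $c^2n^2/2$ end pairs.}

If $Q=a\dots yy'\dots x$ is a Hamilton path of $\Gamma^+$, with $y'\ne x$, and
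$xy$ is an edge of $\Gamma$, then a \emph{rotation} turns $Q$ into the Hamilton
path $a\dots yx\dots y'$. Fix a Hamilton path $P$ of $\Gamma^+$ starting at $a$.
Let $S$ be the set of last vertices of the paths obtained from $P$ by zero or
more rotations, and for each $x\in S$ fix such a path $Q_x$ ending at $x$.
Following \cite{Po} and \cite{FP}, we show that $S$ is a trap in $\Gamma$.

Let $y\in N(S)$ be a neighbor of $x\in S$, and let $y'$ be the successor of $y$
on $Q_x$. Then
\begin{equation}\label{eq:succ}
y'\in S\qquad\text{and}\qquad yy'\in E(\Gamma).
\end{equation}
This is clear if $y'=x$. Otherwise a rotation gives a Hamilton path that ends at
$y'$ and omits $yy'$, so $yy'$ is not a gap.

If $y$ is a private neighbor of $S$ then \eqref{eq:succ} forces $y'=x$, so $y$
is the penultimate vertex of $Q_x$. Hence $S$ has at most $|S|$ private
neighbors.

Next, a rotation only deletes an edge that meets $S$. So if $y$ were not next to
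a vertex of $S$ on $P$, then it would be next to the same vertices on $Q_x$ as
on $P$, contrary to \eqref{eq:succ}. Thus every vertex of $N(S)$ is next to a
vertex of $S$ on $P$. Since $S$ contains the last vertex of $P$, we get
$|N(S)|<2|S|$.

So $S$ is a trap, and $|S|>cn$. We have shown that a vertex which lies in one
end pair lies in more than $cn$ of them. In particular there are more than $cn$
such vertices, and Step 1 follows.

\medskip\noindent
\textbf{Step 2: Each end pair can be labelled $a,b$ so that
$f(\Gamma+vb+ua)<k$ for some $u\in\{w,w'\}$.}

Let $Q$ be a Hamilton path of $\Gamma^+$ joining the pair. If $v$ is an end of
$Q$, take $a=v$. Then $vb$ closes $Q$, and either choice of $u$ will do.

Otherwise $v$ lies on two edges of $Q$. Since $(v,w,w')$ is a fork, one of them,
say $vv'$, has $v'\in\{w,w'\}$ or is a gap. Label the ends so that
$Q=a\dots vv'\dots b$, and consider the Hamilton cycle
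\[ a\dots v\,b\dots v'\,a \]
of the complete graph. If $v'\in\{w,w'\}$, take $u=v'$. The only edges of this
cycle that can be missing from $\Gamma+vb+ua$ are then the $k-1$ gaps. If $vv'$
is a gap, then the only edges that can be missing from $\Gamma+vb$ are $v'a$ and
the other $k-2$ gaps, and either choice of $u$ will do.

\medskip
One of the two choices of $u$ serves for at least half of the end pairs. For
this $u$ there are at least $c^2n^2/4$ ordered pairs $(a,b)$ with
$f(\Gamma+vb+ua)<k$. The random vertices joined to $u$ and $v$ form such a pair
with probability at least $c^2/4$. \qed

\section{Traps: Proof of Lemma~\ref{lem:traps}}\label{sec:traps}

Let $\delta>0$ be a small constant, to be chosen below, and let $c=\delta^2$. We
take $n$ so large that $\eps\le\delta$. Constants implicit in $O(\delta)$ are
absolute.

For $J\subseteq S\subseteq V$ with $1\le|S|\le cn$, call $(S,J)$ \textbf{bad} if
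there is a $\Gamma$ with $H\subseteq\Gamma\subseteq G$ such that $S$ is a trap
in $\Gamma$ and $J$ is the set of vertices of $S$ whose third arc is missing
from $\Gamma$. We must show that \whp\ no pair is bad.

Fix $(S,J)$ and put $s=|S|$, $j=|J|$ and $m=3s-j$. Consider the $m$ arcs with
tail in $S$ other than the third arcs of $J$, and let $\alpha_y$ be the number
of them with head $y$. For $y\notin S$ let $\beta_y$ be the number of arcs of
$D$ from $y$ to $S$, and let $\beta'_y$ be the number of these that are
unmarked. Call $y\notin S$ \textbf{lonely} if $\alpha_y+\beta_y=1$ and
$\beta'_y=\beta_y$. Let $Y$ be the number of lonely vertices, and let
\[ Z=\sum_{y\in S}\alpha_y+\sum_{y\notin S}\beta'_y . \]
If $(S,J)$ is bad then
\begin{equation}\label{eq:witness}
J\subseteq K,\qquad Y\le s,\qquad Z\ge j .
\end{equation}
Indeed, every lonely vertex is a private neighbor of $S$ in $\Gamma$. Moreover
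$J\subseteq K'$, so each vertex of $J$ is the head of an unmarked arc, and $Z$
counts all unmarked arcs with head in $S$.

Set
\[ z=\sqrt{s/n}\le\delta,\qquad \lambda=\delta/z\ge1 . \]
The event $J\subseteq K$ is independent of $(Y,Z)$, so \eqref{eq:witness} and
Markov's inequality give
\begin{equation}\label{eq:markov}
\Pr\big((S,J)\text{ is bad}\big)\le
\eps^j z^{-s}\lambda^{-j}\,\E\big[z^Y\lambda^Z\big].
\end{equation}
Given $\alpha=(\alpha_y)_{y\in V}$, distinct vertices contribute independently
to $(Y,Z)$. Thus $\E[z^Y\lambda^Z\mid\alpha]=\prod_yg_y(\alpha_y)$, where
$g_y(i)=\lambda^i$ for $y\in S$, and
\[ g_y(i)=\E\big[z^{\mathbf 1\{y\text{ is lonely}\}}\lambda^{\beta'_y}
   \ \big|\ \alpha_y=i\big]\qquad\text{for }y\notin S. \]
Put $\psi_y=\sum_{i=0}^m g_y(i)z^i/i!$. Since $\alpha$ is multinomial,
\begin{equation}\label{eq:gf}
\E\big[z^Y\lambda^Z\big]
=\frac{m!}{n^m}\sum_{i_1+\dots+i_n=m}\ \prod_{y\in V}\frac{g_y(i_y)}{i_y!}
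\le\frac{m!}{(nz)^m}\prod_{y\in V}\psi_y .
\end{equation}
For $y\in S$ we have $\psi_y\le e^{\lambda z}=e^\delta$. For $y\notin S$, with
$u=(1+3\delta)z$, we have
\begin{equation}\label{eq:psi}
\begin{split}
\psi_y&\le(1-z^2)^3+z^2+3\delta z^2+\eps z^2+(e^u-1-u)\\
&=1-\left(\tfrac32+O(\delta)\right)z^2 .
\end{split}
\end{equation}
\begin{quote}
\textbf{The terms of \eqref{eq:psi}.} Split $\psi_y$ according to the value
$(i,b)$ of $(\alpha_y,\beta_y)$, noting that $\beta_y$ has distribution
$\mathrm{Bin}(3,z^2)$. The first term comes from $(0,0)$. The second comes from
$(1,0)$, where $y$ is lonely. The case $(0,1)$ gives at most
$3z^2\cdot z\lambda=3\delta z^2$ when the arc is unmarked, and at most
$\eps z^2$ when it is marked. Any other $(i,b)$ gives at most
$\frac{z^i}{i!}\cdot\frac{(3z^2\lambda)^b}{b!}$, and these bounds sum to
$e^u-1-u$ over $i+b\ge2$.
\end{quote}
As $(n-s)z^2=(1-z^2)s$, it follows that
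$\prod_y\psi_y\le e^{(-3/2+O(\delta))s}$. Also $nz=s/z$ and
$m!\le(3s)!/s^j$, while $(3s)!\le3es(3s/e)^{3s}$. Therefore
\[ \frac{m!}{(nz)^m}\le3es\,(3/e)^{3s}z^{3s-j}. \]
Substitute these bounds into \eqref{eq:gf} and \eqref{eq:markov}, and multiply
by the number $\binom ns\binom sj\le(e/z^2)^s\binom sj$ of pairs $(S,J)$. The
powers of $z$ cancel, and the expected number of bad pairs with given $s$ and
$j$ is at most
\begin{equation}\label{eq:count}
3es\binom sj\bfrac\eps\delta^j\left(27e^{-7/2+O(\delta)}\right)^s
\le 3es\binom sj\bfrac\eps\delta^j(0.9)^s .
\end{equation}
Here we have fixed $\delta$ small enough for the last inequality, as we may
because $27e^{-7/2}<0.82$.

The terms of \eqref{eq:count} with $j\ge1$ add up to at most
\[ \sum_{s\ge1}3es\,(0.9)^s\big((1+\eps/\delta)^s-1\big), \]
which is $o(1)$ by dominated convergence, since $\eps\to0$. The terms with $j=0$
and $s>\log\log n$ also add up to $o(1)$. Finally, if $(S,\emptyset)$ is bad
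then all $3s$ arcs with tail in $S$ have their heads in $S\cup N(S)$, a set of
at most $3s-1$ vertices. The probability that this happens with
$s\le\log\log n$ is at most
\[ \sum_{1\le s\le\log\log n}n^{3s-1}\bfrac{3s}n^{3s}=o(1). \]
This proves the lemma. \qed

\section{Forks: Proof of Lemma~\ref{lem:forks}}\label{sec:forks}

Let $X$ count the triples $(v,w,w')$ of distinct vertices of $K$ such that
exactly three arcs of $D$ have their heads in $\{v,w,w'\}$, namely the first arc
of $v$, with head $w$, the second arc of $v$, with head $w'$, and an arc from
$V\setminus K$ to $v$. These three arcs are unmarked, so the triple lies in
$K'$. The third arc of $v$ is therefore hidden, and the triple is a fork in $H$.

Each vertex of such a triple has a unique in-arc. If its tail is outside $K$
then the vertex is the center, and otherwise the tail is the center. Since the
center determines the triple, the triples counted by $X$ are disjoint.

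We have
\[ \E X=n(n-1)(n-2)\cdot\frac{\eps^3}{n^2}\cdot\frac{3(n-3)(1-\eps)}n
   \left(1-\frac3n\right)^{3n-3}\sim3e^{-9}\eps^3n . \]
View $X$ as a function of $n$ independent variables, the one for a vertex $u$
recording the heads of its three arcs and whether $u\in K$. Changing this
variable can only destroy a triple that contains $u$ or one of its old or new
heads. By disjointness and symmetry, $X$ changes by at most 7. The bounded
differences inequality \cite{McD} then gives
$\Pr(X\le\E X-t)\le\exp(-2t^2/(49n))$ for all $t>0$. Take $t=e^{-9}\eps^3n$.
Since $\eps^6n\to\infty$, \whp\ $X\ge M$. \qed

\vskip5mm
\noindent
\textbf{Final Remark.} Bohman and Frieze obtain endpoint sets of size $n/100$,
and they use this linear size to outweigh an exceptional set of possible tails.
We have not computed $c$, because its value does not matter: a fork improves the
graph with constant probability wherever the endpoints are, and there are far
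more forks than paths.

\end{document}
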